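\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\tT}{\mathcal T}
\newcommand{\tG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stable powers of supertropical matrices]
{Stable powers of supertropical matrices\\ via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Izhakian and Rowen that every
supertropical matrix has a power in tangibly stable block triangular form. One
application of the pigeonhole principle to truncated powers handles diagonal
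and off-diagonal blocks, and tangible and ghost entries, together. We also
determine exactly over which supertropical semifields the theorem holds, and
deduce the Jordan decomposition.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the high powers of a supertropical matrix, whose
study was begun by Izhakian and Rowen in \cite{IR3}, building on \cite{IR1}.
Supertropical algebra refines the max-plus algebra by keeping a record of ties:
a sum whose maximum is attained twice becomes a ``ghost.'' An entry of $A^k$
therefore tells us the largest weight of a path of length $k$ between two
vertices, and also whether this weight comes from a single tangible path.

The main result of \cite{IR3}, Theorem~5.7 there, is that some power $B$ of $A$
is in \textbf{tangibly stable block triangular form}. This means that squaring
$B$ merely multiplies each of its blocks by a tangible scalar, the scalars for
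the off-diagonal blocks being taken from those for the diagonal blocks. The
argument in \cite{IR3} analyzes the leading cycles and the ``core'' that they
form, exchanges cycles within optimal paths to treat the diagonal blocks
(Lemma~4.20 and Theorem~4.31), and then treats the remaining blocks separately
(Theorem~5.5 and Corollary~5.6).

For the max-plus algebra, the irreducible case goes back to the cyclicity
theorem of Cohen, Dubois, Quadrat and Viot \cite{CDQV}. Reducible matrices can
be handled through the CSR expansions of Sergeev and Schneider \cite{SS},
through identities of rational series (see \cite[Theorem~3]{BGP} and the
references there to Moller, Bonnier-Rigny and Krob, and Gaubert), or through a
normal form for optimal paths, as in the recent paper \cite{AJM}. These
treatments rely on idempotent addition. They compute the optimal weight, and do
not say whether it is attained twice.

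Our proof never needs to know which paths are optimal, or how many there are.
It has three steps.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If no cycle is heavier than $\one$, then the entries of the powers of $A$
take only finitely many values above any given threshold
(Lemma~\ref{finite}).
\item Hence two powers agree once their small entries are erased. It follows
that any entry which stays bounded below is eventually periodic
(Proposition~\ref{periodic}).
\item After passing to a power and rescaling, every entry of a nonzero block is
of this kind (Theorem~\ref{main}).
\end{enumerate}
Ghosts require no attention, since they at most double the number of values in
(a). No result from the papers above is used, and in particular the max-plus
theorem is not assumed. On the other hand, we do not obtain the exact period or
the transient bounds which are available in the max-plus case.

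The ingredients are old. Rescaling by the largest cycle mean is the starting
point of \cite{CDQV}, and the deletion of cycles from a path is standard,
cf.~\cite[Remark~4.17]{IR3}. Finiteness arguments like (a), and the truncation
of weights, are familiar from work on the Burnside problem for tropical
matrices by Simon \cite{Si} and Gaubert \cite{Ga}. What we add is the
observation that they suffice for the whole supertropical theorem.

The statement itself needs one correction. In \cite{IR3} it is made over an
arbitrary divisible supertropical semifield, and in that generality it fails
for $2\times2$ matrices (Example~\ref{sharp}). Apart from the degenerate
semifields having just one nonzero ghost, it holds if and only if the ghosts
form an archimedean group and the kernel of the ghost map is torsion. Both
conditions hold in the extended tropical semiring, the main example of
\cite{IR3}. Theorem~\ref{main}, together with Remark~\ref{degenerate} for the
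degenerate case, proves the statement over every semifield for which it is
true.

\section{Supertropical structures}

Throughout, $R=\tT\sqcup\tG\sqcup\{\zero\}$ is a commutative
\textbf{supertropical semifield}. Thus the \textbf{tangible} elements form an
abelian group $\tT$ with unit $\one$, the \textbf{ghosts} form a totally
ordered abelian group $\tG$, and $\tG\cup\{\zero\}$ is an ideal of $R$. The
\textbf{ghost map} $\nu:a\mapsto a^\nu$ is multiplicative, sends $\tT$ onto
$\tG$, and fixes $\tG\cup\{\zero\}$ pointwise. We place $\zero$ below $\tG$,
and write $a\ge_\nu b$ ($a$ \textbf{dominates} $b$), $a>_\nu b$ and
$a\cong_\nu b$ when $a^\nu\ge b^\nu$, $a^\nu>b^\nu$ and $a^\nu=b^\nu$,
respectively. Addition is given by
\[
a+b=a\quad\text{if } a>_\nu b,\qquad\qquad a+b=a^\nu\quad\text{if } a\cong_\nu b.
\]
As in \cite{IR3}, we take $R$ to be \textbf{divisible}: each element has roots
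of all orders. The following is all that we need to know about addition.

\begin{rem}\label{sums}
A nonempty finite sum equals $a$ or $a^\nu$, where $a$ is a term dominating all
the others. The sum does not change if we omit terms which it strictly
dominates.
\end{rem}

Except in Example~\ref{sharp} and Remark~\ref{degenerate}, we assume two
conditions on $R$.
\begin{itemize}
\item[(A)] $\tG$ is \textbf{archimedean}: if $a<_\nu\one$ and $\eps\in\tT$,
then $a^k<_\nu\eps$ for all large $k$.
\item[(T)] The kernel of $\nu:\tT\to\tG$ is \textbf{torsion}.
\end{itemize}
Both hold in the extended tropical semiring, where $\tT$ and $\tG$ are copies
of $(\mathbb R,+)$ and $\nu$ identifies them. They enter only in the following
form.

\begin{rem}\label{powers}
If $a\le_\nu\one$ and $\eps\in\tT$, then the powers of $a$ which dominate
$\eps$ form a finite subset of $R$. This follows from (A) when $a<_\nu\one$,
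and from (T) when $a\cong_\nu\one$ is tangible. In the remaining case
$a=\one^\nu$ is idempotent.
\end{rem}

\section{Supertropical matrices}

\subsection{The weighted digraph}

The \textbf{digraph} $G_A$ of a matrix $A=(a_{u,v})\in M_n(R)$ has vertices
$1,\dots,n$, with an edge of weight $a_{u,v}$ from $u$ to $v$ whenever
$a_{u,v}\ne\zero$. A \textbf{path} $p$ may repeat vertices and edges. Its
\textbf{length} $\ell(p)$ is its number of edges, and its \textbf{weight}
$w(p)$ is the product of their weights ($\one$ if there are none). A
\textbf{cycle} is a closed path of positive length. It is \textbf{simple} if no
vertex is repeated other than at its ends, and its \textbf{average weight} is
the $\ell(p)$-th root of $w(p)^\nu$ in $\tG$.

The entry $(A^k)_{u,v}$ is the sum of the weights of the paths of length $k$
from $u$ to $v$, and is nonzero precisely when there is such a path.

\begin{rem}\label{multiples}
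An eventually periodic sequence $x_1,x_2,\dots$ satisfies
$x_m=x_{2m}=x_{3m}=\cdots$ whenever $m$ is a large enough multiple of its
period. One value of $m$ serves for any finite family of such sequences.
\end{rem}

\begin{lem}\label{graph}
Every matrix $A$ has a power $B$ such that $G_{B^k}$ has the same edges as
$G_B$ for all $k\ge1$.
\end{lem}

\begin{proof}
There are finitely many possible edge sets, and that of $G_{A^k}$ determines
that of $G_{A^{k+1}}$. So the sequence of edge sets is eventually periodic, and
Remark~\ref{multiples} applies.
\end{proof}

\subsection{Block triangular form}

Let $V_1,\dots,V_\eta$ be the strongly connected \textbf{components} of $G_B$,
where a vertex lying on no cycle is a component by itself. Order them so that
an edge from $V_i$ to $V_j$ forces $i\le j$, and renumber the vertices
accordingly. Then $B$ is in \textbf{full block triangular form}: its blocks
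$B_{i,j}$, with rows $V_i$ and columns $V_j$, vanish for $i>j$, and its
diagonal blocks $B_i=B_{i,i}$ are irreducible (possibly the $1\times1$ zero
matrix).

\section{Powers of matrices}

Call $A$ \textbf{normalized} if $w(C)\le_\nu\one$ for every simple cycle $C$ of
$G_A$.

\begin{lem}\label{finite}
Let $A$ be normalized, and let $E\subseteq R$ be the set of all entries of
$A,A^2,A^3,\dots$. Then some $M\in\tT$ dominates every element of $E$, and for
each $\eps\in\tT$ only finitely many elements of $E$ dominate $\eps$.
\end{lem}

\begin{proof}
By Remark~\ref{sums}, each nonzero element of $E$ is $w(p)$ or $w(p)^\nu$ for
some path $p$. Removing simple cycles from $p$ one at a time, we get
\[
w(p)=w(q)\prod_C w(C)^{e_C},\qquad e_C\ge0,
\]
where $q$ is one of the finitely many paths without a repeated vertex, and $C$
runs over the finitely many simple cycles. Choose $M\in\tT$ dominating all the
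$w(q)$. Then $w(p)\le_\nu M$. If moreover $w(p)\ge_\nu\eps$, then each factor
$w(C)^{e_C}$ dominates $\eps M^{-1}$, and so has only finitely many possible
values, by Remark~\ref{powers}.
\end{proof}

\begin{prop}\label{periodic}
Let $A$ be normalized, and let $u,v$ be vertices. If some $c\in\tT$ satisfies
$(A^k)_{u,v}\ge_\nu c$ for all $k\ge2$, then the sequence $(A^k)_{u,v}$ is
eventually periodic.
\end{prop}

\begin{proof}
Take $M$ from Lemma~\ref{finite}, and let $T_k$ be obtained from $A^k$ by
replacing every entry $<_\nu cM^{-1}$ by $\zero$. For $k,t\ge1$, the sum
\[
(A^{k+t})_{u,v}=\sum_y (A^k)_{u,y}\,(A^t)_{y,v}
\]
dominates $c$, whereas each term with $(A^k)_{u,y}<_\nu cM^{-1}$ is $<_\nu c$.
Such terms may be omitted, so
\[
(A^{k+t})_{u,v}=(T_kA^t)_{u,v}.
\]
By Lemma~\ref{finite} there are only finitely many different matrices $T_k$.
Hence $T_k=T_l$ for some $k<l$, and then $(A^{k+t})_{u,v}=(A^{l+t})_{u,v}$ for
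all $t\ge1$.
\end{proof}

\begin{example}
In logarithmic notation, the powers
\[
\begin{pmatrix}0&0\\-\infty&-1\end{pmatrix}^k=
\begin{pmatrix}0&0\\-\infty&-k\end{pmatrix}
\]
are all distinct, so the truncation cannot be dispensed with. It erases the
entry $-k$, which has no influence on the first row.
\end{example}

\section{Stability and the Jordan decomposition}

We use the notion of \cite[Definition~5.1]{IR3}.

\begin{defn}\label{stable}
A matrix $B$ in full block triangular form is in \textbf{tangibly stable block
triangular form} if there are $\beta_1,\dots,\beta_\eta\in\tT$ such that, for
all $i\le j$, the $(i,j)$ block of $B^2$ is $\beta_{i,j}B_{i,j}$ for some
$\beta_{i,j}\in\{\beta_i,\dots,\beta_j\}$. For $i=j$ this says that
$B_i^2=\beta_iB_i$, i.e., $B_i$ is \textbf{semi-idempotent}.
\end{defn}

\begin{thm}\label{main}
Every $A\in M_n(R)$ has a power $B$ which, after renumbering the indices, is in
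tangibly stable block triangular form. Moreover, the $(i,j)$ block of $B^k$ is
$\beta_{i,j}^{\,k-1}B_{i,j}$ for all $k\ge1$. If $B_{i,j}$ is nonzero, then
$\beta_{i,j}$ is a dominant one among the $\beta_h$ for which $B_h$ is nonzero
and $V_h$ meets a path from $V_i$ to $V_j$.
\end{thm}

\begin{proof}
By Lemma~\ref{graph} we may assume that the digraphs of all powers of $A$ have
the same edges. Then one numbering puts all these powers in full block
triangular form, with the same components $V_1,\dots,V_\eta$, and
\begin{equation}\label{all}
\text{a path of positive length from $u$ to $v$ yields one of every positive length.}
\end{equation}
In each component $V_h$ containing a cycle, choose a simple cycle $C_h$ of
largest average weight, and choose $\omega_h\in\tT$ such that $\omega_h^\nu$ is
this average weight. For the other components put $\omega_h=\one$.

Fix $i\le j$. If there is no edge from $V_i$ to $V_j$, then the $(i,j)$ block
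vanishes in every power, and we put $h(i,j)=i$. Otherwise, let $W$ be the set
of vertices lying on paths from $V_i$ to $V_j$. It is a union of components
with indices between $i$ and $j$, and it contains a cycle, since \eqref{all}
provides such a path of length $n$. Among the components in $W$ which contain a
cycle, choose $V_h$ with $\omega_h$ dominant, and put $h(i,j)=h$. Let
$\widetilde A$ be the principal submatrix of $\omega_h^{-1}A$ on $W$. As every
cycle lies within one component, $\widetilde A$ is normalized, and $C_h$ has
weight $\cong_\nu\one$ in $G_{\widetilde A}$.

Let $u\in V_i$ and $v\in V_j$. All paths from $u$ to $v$ stay in $W$, so
\begin{equation}\label{rescale}
(\widetilde A^k)_{u,v}=\omega_h^{-k}(A^k)_{u,v}.
\end{equation}
By \eqref{all}, there are edges from $u$ to every vertex of $C_h$, and from
every vertex of $C_h$ to $v$. For $k\ge2$, consider the path which steps from
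$u$ to a fixed vertex of $C_h$, follows $C_h$ for $k-2$ steps, and then steps
to $v$. Its weight in $G_{\widetilde A}$ is nonzero and, up to $\cong_\nu$,
depends only on $k$ modulo $\ell(C_h)$. Hence the entries
$(\widetilde A^k)_{u,v}$, $k\ge2$, all dominate one tangible element. By
Proposition~\ref{periodic}, the sequence \eqref{rescale} is eventually
periodic.

By Remark~\ref{multiples}, there is an $m$ such that each of the finitely many
sequences \eqref{rescale} is constant on the multiples of $m$. Thus, for all
$i\le j$, $u\in V_i$, $v\in V_j$ and $k\ge1$,
\[
(A^{km})_{u,v}=\omega_{h(i,j)}^{(k-1)m}\,(A^m)_{u,v}.
\]
Take $B=A^m$, $\beta_h=\omega_h^m$ and $\beta_{i,j}=\beta_{h(i,j)}$.
\end{proof}

Neither of the two conditions on $R$ can be dropped.

\begin{example}\label{sharp}
Suppose that $\tG\ne\{\one^\nu\}$ and that (A) or (T) fails. Then there are
$a,c\in\tT$, with $a$ of infinite order, such that
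\[
c<_\nu a^k\le_\nu\one\qquad\text{for all }k\ge0.
\]
Indeed, if (A) fails, take tangible $a<_\nu\one$ and $c$ such that every power
of $a$ dominates $c$; the domination is strict because $a^k>_\nu a^{k+1}$. If
(T) fails, take $a\cong_\nu\one$ of infinite order and any tangible
$c<_\nu\one$. Let
\[
A=\begin{pmatrix}\one&c\\c&a\end{pmatrix}.
\]
A path using an off-diagonal edge has weight $\le_\nu c$, so the diagonal
entries of $A^k$ are $\one$ and $a^k$. No entry of $A^m$ is zero, so $A^m$ is a
single block. An equation $A^{2m}=\beta A^m$ would give $\beta=\one$ and then
$a^m=\one$, which is impossible.

Both failures occur for divisible $R$. Take $\tT=(\mathbb Q^2,+)$, $a=(0,-1)$
and $c=(-1,0)$. Either let $\tG$ be a lexicographically ordered copy of $\tT$,
or let $\tG=\mathbb Q$ and let $\nu$ be the first coordinate.
\end{example}

\begin{rem}\label{degenerate}
In the one remaining case, $\tG=\{\one^\nu\}$, every matrix has a power in
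tangibly stable block triangular form, whether or not (T) holds. Here, sending
$\tT$ to $\one$ is a homomorphism onto the finite semiring
$\{\zero,\one,\one^\nu\}$. So, as in Lemma~\ref{graph}, we may assume that all
powers of $A$ have the same pattern of zero, tangible and ghost entries; in
particular \eqref{all} holds. Tangible scalars fix $\zero$ and $\one^\nu$, so
only blocks containing a tangible entry $a_{u,v}$ impose any condition.

For such an entry there is exactly one path of each positive length from $u$ to
$v$, and its weight is tangible. Every component met by these paths is a single
vertex, since two vertices $x,x'$ of one component would give two paths
$(u,x,v)$ and $(u,x',v)$. In particular the block of $a_{u,v}$ is $1\times1$. A
long path contains a cycle, so one of these components $\{x\}$ has a loop, and
the path of length $k\ge2$ must be $(u,x,\dots,x,v)$. Hence $a_{x,x}$ is
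tangible and $(A^4)_{u,v}=a_{x,x}^2(A^2)_{u,v}$. Thus $A^2$ satisfies
Definition~\ref{stable}, with $\beta_h=a_{x,x}^2$ when $V_h=\{x\}$ has a
tangible loop, and $\beta_h=\one$ otherwise.
\end{rem}

We finish by recovering \cite[Theorem~5.9]{IR3}, again under (A) and (T). A
matrix $S$ is \textbf{semisimple} if $S^{2m}=DS^m$ for some $m\ge1$ and some
diagonal matrix $D$ with tangible diagonal. A matrix $N$ is
\textbf{ghostpotent} if some power of $N$ has all its entries in
$\tG\cup\{\zero\}$. We write $|A|$ for the permanent of $A$.

\begin{cor}[Jordan decomposition]\label{jordan}
Every $A\in M_n(R)$ is a sum $S+N$, where $S$ is semisimple, $N$ is
ghostpotent, and $|A|=|S|$.
\end{cor}

\begin{proof}
Put $A$ in full block triangular form. Let $S$ consist of its diagonal blocks
and $N$ of the other blocks. Then $N^n$ is the zero matrix, and $|A|=|S|$
because a nonzero term of $|A|$ uses only edges lying on cycles.

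Take $m$ as in Theorem~\ref{main}, applied to $S$. A path of length $m$ in
$G_S$ stays within one component, so it extends to a cycle. Running $m$ times
around this cycle shows that the corresponding edge of $G_{S^m}$ lies on a
cycle of $G_{S^m}$. Hence the full block triangular form of $S^m$ is block
diagonal, and $S^{2m}=DS^m$, where $D$ has the entry $\beta_i$ at each index of
the $i$-th block of $S^m$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AJM} S.~Almagor, I.~Jecker, F.~Mazowiecki, \L.~Orlikowski, D.~Purser,
and H.~Sinclair-Banks, \emph{Representing one letter weighted automata over the
tropical semiring}, CONCUR 2026; arXiv:2606.26038.

\bibitem{BGP} V.~Blondel, S.~Gaubert, and N.~Portier, \emph{The set of
realizations of a max-plus linear sequence is semi-polyhedral},
arXiv:1010.3685.

\bibitem{CDQV} G.~Cohen, D.~Dubois, J.-P.~Quadrat, and M.~Viot, \emph{Analyse du
comportement p\'eriodique de syst\`emes de production par la th\'eorie des
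dio\"{\i}des}, Rapport de recherche 191, INRIA, 1983.

\bibitem{Ga} S.~Gaubert, \emph{On the Burnside problem for semigroups of
matrices in the $(\max,+)$ algebra}, Semigroup Forum \textbf{52} (1996),
271--292.

\bibitem{IR1} Z.~Izhakian and L.~Rowen, \emph{Supertropical matrix algebra},
arXiv:0806.1178.

\bibitem{IR3} Z.~Izhakian and L.~Rowen, \emph{Supertropical matrix algebra III:
Powers of matrices and generalized eigenspaces}, arXiv:1008.0023 (2010). All
our references are to this version.

\bibitem{SS} S.~Sergeev and H.~Schneider, \emph{CSR expansions of matrix powers
in max algebra}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5969--5994.

\bibitem{Si} I.~Simon, \emph{Limited subsets of a free monoid}, Proc. 19th
Annual Symposium on Foundations of Computer Science (1978), 143--150.

\end{thebibliography}

\end{document}
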